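\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}[1]{\hat{#1}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Zero-temperature loss of coherence beyond the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent PACS numbers: 03.65.Yz

\begin{abstract}
We study how an environment of oscillators limits the spatial coherence of a particle in an anharmonic potential, at arbitrary coupling and down to zero temperature. First, we prove that the coherence length never exceeds that of the harmonic oscillator with the same mean curvature. In particular, it stays finite at zero temperature for every confining polynomial. Then, we obtain the exact large-distance law of the fringe contrast in an Aharonov--Bohm interferometer. In a power-law guide the fringes disappear at long range if the confinement is quartic or softer, and they survive at all distances if it is steeper.
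\end{abstract}

\section{Introduction}

A quantum system that interacts with an environment is in general entangled with it, even when the two together are in their ground state. An experiment made on the system alone then sees a mixed state, although no thermal excitation is present.

In mesoscopic physics this fact attracted attention after the observation of a saturating dephasing time in metals~\cite{mohanty}. It was examined in the model of a harmonic oscillator coupled to a bath of oscillators~\cite{cl,gsi,weiss}, first through the fluctuations of the energy~\cite{nagaev}. Ratchov, Faure and Hekking~\cite{rfh} then turned it into a statement about interferences. They placed the particle in a parabolic waveguide and probed it with two leads a distance $2x$ apart. The contrast of the fringes is $\exp(-x^2/2\xi^2)$, with a coherence length $\xi$ that remains finite at $T=0$, and they concluded that long-range interferences are suppressed.

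Their calculation depends on the state being Gaussian. For other potentials the reduced equilibrium state, now called the mean force Gibbs state~\cite{review}, is known in the limits of weak coupling, of strong coupling and of high temperature~\cite{apg,cresser}, and within a local harmonic approximation~\cite{maier,kumar}. That approximation deteriorates far from the diagonal of the density matrix~\cite{kumar}, which is the region probed by distant leads. Recently, Kondaurov and Polyakov~\cite{kondaurov} used the solution of the quadratic model to argue that, in a smooth potential too, the coherence length shrinks when the cut-off of the bath grows. Rigorous results on confined particles coupled to a boson field include correlation inequalities and bounds on the decay of the density~\cite{betz,hiroshima}. The decay rate of the density does not determine the contrast, from which it cancels.

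In the present paper we treat anharmonic potentials without any expansion in the coupling, in the anharmonicity or in $\hbar$. We obtain two results which, to our knowledge, are new. The first is that, at given mean curvature $\av{V''}$, the harmonic potential has the \emph{largest} coherence length. The length computed in~\cite{rfh} thus becomes a sharp bound for other potentials, including asymmetric ones and those with several wells. The second is the large-distance law of the contrast, with its constant. For $V\propto|q|^\alpha$ the decay is Gaussian only if $\alpha\le2$. It is slower for $2<\alpha\le4$, and for $\alpha>4$ the contrast tends to a non-zero limit, however strong the coupling. A finite coherence length therefore does not exclude long-range interferences.

The paper has two parts. In section~\ref{sec:length} we bound the coherence length, and in section~\ref{sec:fringes} we discuss the fringes obtained with distant leads. The proofs are given in appendices~\ref{app:A} and~\ref{app:B}.

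\section{An anharmonic particle coupled to the environment}
\label{sec:length}

\subsection{The model}

We use the hamiltonian of~\cite{rfh} with a general potential:
\begin{equation}
H=\underbrace{\frac{p^2}{2m}+V(q)}_{\text{particle}}
+\underbrace{\sum_i\left\{\frac{\pi_i^2}{2\mu_i}+\frac{\mu_i\omega_i^2}{2}(\varphi_i-q)^2\right\}}_{\text{environment}} .
\end{equation}
The environment is specified by the distribution $\mu(\omega)\dd\omega$ of its mass over the frequencies. It may be discrete or continuous, provided that
\begin{equation}
0<\kappa=\int_0^\infty\mu(\omega)\,\omega^2\dd\omega<\infty .
\end{equation}
The potential is continuous and confining: $V(q)\ge c|q|^a-c'$ for some $a,c>0$. We call it \emph{regular} if moreover $V''$ exists, is continuous, is bounded from below by a constant and is bounded from above by a polynomial. Throughout this section $V$ is regular. It need not be even or convex.

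The whole system is in equilibrium, so that the particle is in the state
\begin{equation}
\op\sigma\propto\tr_{\text{env.}}e^{-\op H/kT},\qquad \tr\op\sigma=1 .
\end{equation}
The kernel $\sigma(x,y)$ is symmetric and strictly positive, and we write $\rho(q)=\sigma(q,q)$ for the density. A statement made at $T=0$ applies to every limit taken along a sequence $T\to0$.

Quantities relative to the harmonic potential $m\Omega^2q^2/2$, with the same environment and temperature, carry an index $\Omega$. They are known exactly~\cite{gsi,weiss}:
\begin{equation}
\label{eq:sums}
\av{q^2}_\Omega=kT\sum_{n\in\mathbb Z}\frac{1}{m\nu_n^2+m\Omega^2+\gamma(\nu_n)},\qquad
\av{p^2}_\Omega=mkT\sum_{n\in\mathbb Z}\frac{m\Omega^2+\gamma(\nu_n)}{m\nu_n^2+m\Omega^2+\gamma(\nu_n)},
\end{equation}
where $\nu_n=2\pi nkT/\hbar$ and $\gamma(\nu)=\int\mu(\omega)\,\omega^2\nu^2(\omega^2+\nu^2)^{-1}\dd\omega$. The coherence length of~\cite{rfh} is given by
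\begin{equation}
\label{eq:xiOmega}
\frac1{\xi_\Omega^2}=\frac{4\av{p^2}_\Omega}{\hbar^2}-\frac1{\av{q^2}_\Omega}.
\end{equation}
The index $0$ denotes the limit $\Omega\to0$, which describes a free damped particle.

\subsection{Coherence length of the particle}

The degree of coherence between two points is
\begin{equation}
\label{eq:C}
C(x,y)=\frac{\sigma(x,y)}{\sqrt{\sigma(x,x)\,\sigma(y,y)}} .
\end{equation}
It is determined by the function $\Lambda=4\,\partial_x\partial_y\ln\sigma$, since
\begin{equation}
\label{eq:CLambda}
-\ln C(x,y)=\frac18\int_y^x\!\!\int_y^x\Lambda(x',y')\dd x'\dd y' .
\end{equation}
For two points close to $q$ this gives $-\ln C(q+x,q-x)=\Lambda(q,q)\,x^2/2+o(x^2)$. We define the \emph{coherence length} $\xi$ by averaging this coefficient over the position of the particle:
\begin{equation}
\label{eq:xi}
\frac1{\xi^2}=\int\rho(q)\,\Lambda(q,q)\dd q=\frac{4\av{p^2}}{\hbar^2}-\int\frac{\rho'(q)^2}{\rho(q)}\dd q .
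\end{equation}
The second form is derived in appendix~\ref{app:upper}. For the ground state of an isolated particle, $\Lambda=0$ and $\xi=\infty$. For a harmonic potential, $\Lambda$ is the constant $1/\xi_\Omega^2$ and $\xi=\xi_\Omega$.

In appendix~\ref{app:A} we prove that $\Lambda\ge0$, so that $C$ can only decrease when the points are moved apart. We also prove that, for $\Omega\ge0$ and for all $x$ and $y$,
\begin{align}
V''\le m\Omega^2\ \text{everywhere}&\quad\Longrightarrow\quad C(x,y)\le e^{-(x-y)^2/8\xi_\Omega^2},\label{eq:comp1}\\
V''\ge m\Omega^2\ \text{everywhere}&\quad\Longrightarrow\quad C(x,y)\ge e^{-(x-y)^2/8\xi_\Omega^2}.\label{eq:comp2}
\end{align}

For $\xi$ itself no such condition on the curvature is needed. The mean curvature in the state $\op\sigma$ is always positive, and defines a frequency $\bar\Omega$ by
\begin{equation}
m\bar\Omega^2=\av{V''}=\int\rho(q)V''(q)\dd q .
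\end{equation}
Our first main result is that, \emph{for every regular potential, every environment and every temperature},
\begin{equation}
\label{eq:main1}
\boxed{\;0\le\frac1{\xi^2}-\frac1{\xi_{\bar\Omega}^2}\le\frac1{\av{q^2}_{\bar\Omega}}-\frac1{\av{q^2}-\av q^2}\;}
\end{equation}
Both inequalities become equalities for a harmonic potential. The first one says that $\xi\le\xi_{\bar\Omega}$.

To let $T\to0$ we must control $\bar\Omega$. Suppose that, for some constants $c_1$, $c_2\ge0$ and $\Omega_0>0$,
\begin{equation}
\label{eq:cond}
V''(q)\le c_1+c_2\left[V(q)-\tfrac12m\Omega_0^2q^2\right].
\end{equation}
This covers all potentials of bounded curvature, all confining polynomials, and $|q|^\alpha$ for $\alpha\ge2$. Fix a temperature $T_0$. For $T\le T_0$, $\bar\Omega$ is then at most a frequency $\Omega_*$ which depends neither on $T$ nor on the environment (appendix~\ref{app:sat}), and
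\begin{equation}
\label{eq:sat}
\frac{\hbar}{2\sqrt{\av{p^2}_{\Omega_*}}}\le\xi\le\xi_{\Omega_*}.
\end{equation}
Both sides have finite, non-zero limits when $T\to0$. The coherence length is thus finite at zero temperature for all these potentials and for any non-zero coupling.

\subsection{An example --- ohmic environment}
\label{sec:ohmic}

Let the friction coefficient be $\eta$ and the cut-off $\Omega_c$:
\begin{equation}
\label{eq:ohmic}
\mu(\omega)=\frac{2\eta}{\pi\omega^2}\quad\text{for }\omega<\Omega_c,\qquad \mu(\omega)=0\quad\text{for }\omega>\Omega_c .
\end{equation}
The two bounds in eq.~\eqref{eq:sat} coincide to leading order when the cut-off is large. For any regular potential obeying eq.~\eqref{eq:cond} and any fixed $\eta>0$, we find at $T=0$ (appendix~\ref{app:sat})
\begin{equation}
\label{eq:log}
\frac1{\xi^2(0)}=\frac{4\eta}{\pi\hbar}\ln\frac{\Omega_c}{\Omega_*}+O(1),\qquad\Omega_c\to\infty .
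\end{equation}
The logarithmic law given in~\cite{rfh} for a weakly damped oscillator therefore holds, with the same coefficient, for a strongly damped quartic double well, for instance. The potential enters only the bounded remainder. This also proves, for these potentials, the shrinking of the coherence length argued for in~\cite{kondaurov}.

\section{Interferences between distant leads}
\label{sec:fringes}

The length $\xi$ describes how the contrast starts to fall when the leads are separated. We now ask what remains of it when they are far apart.

\subsection{The device}

We consider the interferometer of~\cite{rfh}, with $V$ as the transverse potential of the guide, and we keep its idealisations. The transverse motion reaches equilibrium with the environment, and the particle is fast enough for two point contacts, placed at $q=x$ and $q=y$, to sample this state. If a flux shifts the relative phase of the leads by $\phi$, the detection probability is
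\begin{equation}
P(\phi)\propto\sigma(x,x)+\sigma(y,y)+2\sigma(x,y)\cos\phi .
\end{equation}
The normalised contrast of~\cite{rfh} is then the function $C(x,y)$ of eq.~\eqref{eq:C}. All the statements below concern this function of the equilibrium state.

\subsection{Soft confinement}
\label{sec:soft}

We call the guide \emph{soft} if $V(q)=f(q^2)$, where $f$ is increasing and concave, $f(0)=0$, and $f(s)/s\to0$ at infinity. In appendix~\ref{app:soft} we show that
\begin{equation}
\label{eq:soft}
\lim_{x\to\infty}\frac{-\ln C(x,-x)}{x^2}=\frac{2\av{p^2}_0}{\hbar^2}.
\end{equation}
This holds at every $T>0$. It holds at $T=0$ if $\av{q^2}_\Omega$ diverges there as $\Omega\to0$, which is the case for the ohmic environment. At large distance a soft guide thus has the coherence of the free damped particle.

\subsection{Steep confinement}
\label{sec:steep}

We call the guide \emph{steep} if
\begin{equation}
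\label{eq:steep}
V(q)\sim\tfrac12m\,v(|q|)^2\quad(|q|\to\infty),\qquad\lim_{q\to\infty}\frac{q\,v'(q)}{v(q)}=\frac\alpha2>1 ,
\end{equation}
where $v$ is a positive, continuously differentiable function on $[0,\infty)$. The shape of $V$ at finite distance is arbitrary. We introduce
\begin{equation}
A(x)=\int_0^x\frac{|q|}{v(|q|)}\dd q,\qquad
\av{F^2}=\frac\hbar2\int_0^\infty\mu(\omega)\,\omega^3\coth\frac{\hbar\omega}{2kT}\dd\omega .
\end{equation}
Here $\av{F^2}$ is the variance of the force that the environment exerts on a particle held fixed. We suppose that it is finite.

Our second main result is proved in appendices~\ref{app:iso}--\ref{app:end}. \emph{For every $\epsilon>0$ and $T_0>0$ there is a constant $c$ such that, for all $x$, $y$ and all $T\le T_0$,}
\begin{equation}
\label{eq:main2}
\boxed{\;\left|\ln C(x,y)+\frac{\av{F^2}}{2\hbar^2}\big[A(x)-A(y)\big]^2\right|\le\epsilon\left[A(x)^2+A(y)^2\right]+c\;}
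\end{equation}
The constant depends on the potential and on the environment. Since it does not depend on $T$, the estimate is also valid at $T=0$.

The contrast is thus Gaussian in the variable $A$, rather than in the position. This has a simple interpretation. The particle reaches a distant contact by tunnelling under the wall, at the speed $v$ in imaginary time. The environment couples to $q$ and records only the area $A=\int q\dd\tau$ swept during this excursion. If the wall is very steep, the excursion is so brief that the area stays bounded however far the particle goes.

Eq.~\eqref{eq:main2} gives a necessary and sufficient condition for the suppression of long-range interferences in a steep guide:
\begin{equation}
\label{eq:criterion}
\lim_{x\to\infty}C(x,-x)=0\quad\Longleftrightarrow\quad\int^\infty\frac{q\dd q}{\sqrt{V(q)}}=\infty .
\end{equation}
If the integral diverges, then $-\ln C(x,-x)\sim2\av{F^2}A(x)^2/\hbar^2$. If it converges, then $C(x,y)$ has a positive lower bound, common to all positions of the leads and to all $T\le T_0$. If $V$ is also regular, $C(x,-x)$ then decreases to a limit $C_\infty$ with $0<C_\infty<1$, even at $T=0$ (appendix~\ref{app:strict}).

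\subsection{Fringes in a power-law guide}

Take $V(q)=g|q|^\alpha$ and the ohmic environment of eq.~\eqref{eq:ohmic} at $T=0$, for which $\av{F^2}=\hbar\eta\Omega_c^2/2\pi$. For every $\eta>0$ we obtain, as $x\to\infty$,
\begin{equation}
-\ln C(x,-x)\sim
\begin{cases}
2\av{p^2}_0\,x^2/\hbar^2 & 0<\alpha<2,\\[3pt]
x^2/2\xi_\Omega^2\qquad(m\Omega^2=2g) & \alpha=2,\\[3pt]
\dfrac{2m\eta\Omega_c^2}{\pi\hbar g\,(4-\alpha)^2}\;x^{4-\alpha} & 2<\alpha<4,\\[9pt]
\dfrac{m\eta\Omega_c^2}{2\pi\hbar g}\,(\ln x)^2 & \alpha=4,\\[9pt]
-\ln C_\infty\qquad(0<C_\infty<1) & \alpha>4 .
\end{cases}
\end{equation}
The second line is the result of~\cite{rfh}. In the cubic guide the contrast decays exponentially, and the quartic guide is the last one in which it vanishes.

\section{Conclusion}

We have examined which features of the zero-temperature loss of coherence depend on the harmonic form of the potential. The finiteness of the coherence length does not, and the solvable model is in fact the most coherent one at given mean curvature. The Gaussian decay of the fringes does depend on it, and beyond quartic confinement the fringes do not vanish at all.

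These results concern equilibrium. As in~\cite{rfh}, the thermalisation of the particle in the device is assumed, and nothing is implied about a dephasing rate in transport. The condition $\av{F^2}<\infty$ of section~\ref{sec:steep} admits sharp and exponential cut-offs but excludes a Drude cut-off. The bounds of section~\ref{sec:length} do not need it.

Finally, we comment on possible measurements. Eqs.~\eqref{eq:comp1}--\eqref{eq:main1} are the most accessible, since they apply where the density is large. For a gate-defined channel or an atomic trap, they require only the potential, the density profile and the spectrum of the environment. The laws of section~\ref{sec:fringes} concern contacts placed deep in the classically forbidden region, where the total signal is very small even when the contrast is not.

\appendix

\section{Bounds on the coherence length}
\label{app:A}

In both appendices $\hbar=m=k=1$ and $\beta=1/T$. The letter $c$ denotes constants whose value may change from line to line.

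\subsection{Path integral}

The trace over the environment gives the standard representation~\cite{cl,gsi,weiss}
\begin{gather}
\sigma(x,y)=\frac1Z\int_{q(0)=x}^{q(\beta)=y}\mathcal Dq\;e^{-S[q]},\qquad S[q]=S_0[q]+\int_0^\beta V(q)\dd\tau,\label{eq:path}\\
S_0[q]=\frac12\int_0^\beta\dot q^2\dd\tau+\frac14\int_0^\beta\!\!\int_0^\beta K(\tau-\tau')\,[q(\tau)-q(\tau')]^2\dd\tau\dd\tau',\\
K(\tau)=\frac12\int_0^\infty\mu(\omega)\,\omega^3\,\frac{\cosh\omega(\beta/2-|\tau|)}{\sinh(\omega\beta/2)}\dd\omega .
\end{gather}
For a continuous environment it serves as the definition of $\sigma$. On the circle of length $\beta$, the kernel $K$ is positive, decreases with the distance, and has integral $\kappa$.

The precise meaning of eq.~\eqref{eq:path} is
\begin{equation}
\label{eq:bridge}
Z\sigma(x,y)=e^{-(x-y)^2/2\beta}\;\E\,e^{-W[\ell+\zeta]},
\end{equation}
where $W$ is $S$ without its kinetic term, $\ell$ is the straight path from $x$ to $y$, and $\zeta$ is a Brownian bridge from $0$ to $0$. Setting $x=y$ and integrating over $x$ defines the \emph{cyclic} average $\av{\cdot}$. It is invariant under rotations of the circle, so each $q(\tau)$ has the density $\rho$.

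For the harmonic action $S_\Omega$, the kernel $\sigma$ is proportional to $e^{-\min S_\Omega}$, where the minimum over the paths from $x$ to $y$ is~\cite{gsi,weiss}
\begin{equation}
\label{eq:minS}
\min S_\Omega=\frac{\av{p^2}_\Omega}{2}(x-y)^2+\frac{(x+y)^2}{8\av{q^2}_\Omega}.
\end{equation}
The last term is absent for $\Omega=0$.

The terms of both sums in eq.~\eqref{eq:sums} decrease with $|\nu_n|$, so the sums tend to the corresponding integrals as $T\to0$. The terms of $\av{p^2}_\Omega$ increase with $\Omega$ and are at most $\min[1,(\Omega^2+\kappa)/\nu_n^2]$. Hence $\av{p^2}_\Omega$ increases with $\Omega$ and is jointly continuous in $\Omega\ge0$ and $T\ge0$.

\subsection{Discretisation}

Let $V$ be regular. Put $\Delta=\beta/n$ and $q_i=q(i\Delta)$ for $0\le i\le n$, and let $D_i$ be the set of times in $[0,\beta]$ whose nearest node is $i\Delta$. We replace $q(\tau)$ by $q_i$ on $D_i$ in the functional $W$ of eq.~\eqref{eq:bridge}. This gives a kernel $\sigma_n(x,y)$, proportional to the integral of $e^{-S_n}$ over $q_1,\dots,q_{n-1}$ at $q_0=x$, $q_n=y$, with
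\begin{equation}
S_n=\frac12\sum_{i<j}w_{ij}(q_i-q_j)^2+\sum_i|D_i|\,V(q_i),\qquad
w_{ij}=\frac{\delta_{|i-j|,1}}{\Delta}+\int_{D_i}\!\int_{D_j}K\ \ge0 .
\end{equation}
When $q_0=q_n$, the half-cells $D_0$ and $D_n$ join and $S_n$ is invariant under cyclic permutations.

For each continuous $\zeta$, the discretised $W$ and its first two derivatives in $(x,y)$ converge as $n\to\infty$. They are bounded by a polynomial in $|x|+|y|+\max|\zeta|$, uniformly in $n$. Moreover $W\ge-\beta c'$, and for $x=y$
\[
W\ge\beta\left[c\,(|x|-\max|\zeta|)_+^a-c'\right].
\]
By dominated convergence, $\sigma$ is twice continuously differentiable, $\Lambda_n\to\Lambda$ pointwise, and the averages in $\rho_n$ of polynomially bounded functions converge. We also have $\xi_n^{-2}\to\xi^{-2}$. Indeed $\sigma\Lambda/4=\partial_x\partial_y\sigma-\partial_x\sigma\,\partial_y\sigma/\sigma$, and by the Cauchy--Schwarz inequality the second term, like the first, is bounded by the expectation of a polynomial times $e^{-W}$. The same bounds justify the differentiations and integrations by parts in the continuum made below.

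As a first use of them, integrate $\partial_z^2\,\E e^{-W[z+\zeta]}$ over $z$. The result is zero, whence
\[
\beta\av{V''}=\Big\langle\Big(\int_0^\beta V'(q)\dd\tau\Big)^2\Big\rangle>0 .
\]

\subsection{Sum over walks}

Let $\av{\cdot}_{xy}$ and $\Cov_{xy}$ refer to the weight $e^{-S_n}$ at fixed ends. Differentiating $\ln\sigma_n$ gives
\begin{equation}
\label{eq:Lcov}
\frac{\Lambda_n(x,y)}4=w_{0n}+\sum_{i,j=1}^{n-1}w_{0i}\,\Cov_{xy}(q_i,q_j)\,w_{jn}.
\end{equation}
We use the representation of covariances due to Helffer and Sj\"ostrand~\cite{hs}, in its random-walk form~\cite{dgi}, and we recall its derivation because $V$ is not convex here. Comparisons with a Gaussian weight under a bound on the curvature go back to Brascamp and Lieb~\cite{bl}.

The Hessian of $S_n$ in the inner variables is $Q+\Delta\,\mathrm{diag}\,V''(q_i)$. The matrix $Q$ is constant and positive definite, with $Q_{ij}=-w_{ij}$ for $i\neq j$. Consider the Langevin process
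\[
\mathrm dq=-\nabla S_n\dd s+\sqrt2\dd B
\]
in an auxiliary time $s$, started from its equilibrium law $\av{\cdot}_{xy}$. Since the Hessian is bounded from below and the weight is integrable, this process is non-explosive, reversible and ergodic. Its Jacobian $J_{ij}(s)=\partial q_i(s)/\partial q_j(0)$ has norm at most $e^{cs}$ and obeys
\begin{equation}
\label{eq:jac}
\dot J=-\left[Q+\Delta\,\mathrm{diag}\,V''(q_i(s))\right]J,\qquad J(0)=1 .
\end{equation}
Let $u_i(s,q)$ be the mean of $q_i(s)$ given the initial point $q$. Reversibility and an integration by parts give
\[
\frac{\mathrm d}{\mathrm ds}\av{q_ju_i}_{xy}=-\av{(\partial_jS_n)\,u_i}_{xy}=-\av{\partial_ju_i}_{xy}=-\E J_{ij}(s).
\]
By ergodicity, $\Cov_{xy}(q_i,q_j)=\int_0^\infty\E J_{ij}(s)\dd s$. We now expand the solution of eq.~\eqref{eq:jac} in powers of the off-diagonal elements $w_{ij}$. All terms are non-negative, and
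\begin{equation}
\label{eq:walk}
\Cov_{xy}(q_i,q_j)=\int_0^\infty\!\dd s\int\!\dd\Pi^s_{ij}(r)\;
\E\exp\left[-\Delta\int_0^sV''\big(q_{r(t)}(t)\big)\dd t\right].
\end{equation}
Here $\Pi^s_{ij}$ is a positive measure on the walks $r(t)$ that go from site $j$ to site $i$ in the time $s$. It depends only on $Q$, and its total mass is $(e^{-sQ})_{ij}$.

\subsection{Comparison with the harmonic oscillator}

Eqs.~\eqref{eq:Lcov} and~\eqref{eq:walk} show that $\Lambda_n\ge0$. For the harmonic potential the exponential in eq.~\eqref{eq:walk} equals $e^{-\Delta\Omega^2s}$. The resulting constant $\Lambda_{n,\Omega}$ decreases with $\Omega$ and tends to $\xi_\Omega^{-2}$ as $n\to\infty$. In particular $\xi_\Omega$ is a non-decreasing function of $\Omega$.

If $V''\ge\Omega^2$, the exponential is at most $e^{-\Delta\Omega^2s}$, so that $\Lambda_n\le\Lambda_{n,\Omega}$. With eq.~\eqref{eq:CLambda} this proves eq.~\eqref{eq:comp2}.

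In the other direction we apply Jensen's inequality to $\E$ at fixed walk. The process is stationary, so
\begin{equation}
\label{eq:local}
\av{V''(q_i)}_{xy}\le\Omega^2\ \text{ for all inner } i\quad\Longrightarrow\quad\Lambda_n(x,y)\ge\Lambda_{n,\Omega}.
\end{equation}
This contains eq.~\eqref{eq:comp1}.

Finally take $x=y=z$, draw $z$ with the density $\rho_n$, and include this average in $\E$. At each time $t$ the configuration then has the cyclic law. Hence $\E V''(q_i(t))$ equals $\int\rho_nV''$, \emph{whatever the site $i$ visited by the walk}. For any $\Omega>\bar\Omega$ this number is below $\Omega^2$ when $n$ is large, and Jensen's inequality yields
\[
\int\rho_n(z)\,\Lambda_n(z,z)\dd z\ge\Lambda_{n,\Omega}.
\]
Letting $n\to\infty$ and then $\Omega\to\bar\Omega$ gives the first inequality of eq.~\eqref{eq:main1}.

\subsection{The second inequality}
\label{app:upper}

Write $x=z+s$ and $y=z-s$, so that $4\partial_x\partial_y=\partial_z^2-\partial_s^2$. Let
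\[
N(s)=\int\sigma(z+s,z-s)\dd z=\av{e^{2isp}} .
\]
Since $\sigma$ is even in $s$,
\[
\int\rho(z)\Lambda(z,z)\dd z=\int\rho\,(\ln\rho)''\dd z-N''(0)=4\av{p^2}-\int\frac{\rho'^2}{\rho}\dd z ,
\]
which is eq.~\eqref{eq:xi}.

Let $u$ minimise $S_{\bar\Omega}$ among the paths from $1$ to $-1$. Shifting the closed paths by $su$ gives $N(s)=\av{e^{S[q]-S[q+su]}}$, where the difference of the kinetic terms is given by the Cameron--Martin formula. We apply Jensen's inequality for $s$ and for $-s$ and add the results. The terms linear in $s$ cancel, and
\[
-\ln N(s)\le s^2S_0[u]+\frac12\int_0^\beta\av{V(q+su)+V(q-su)-2V(q)}\dd\tau=s^2S_{\bar\Omega}[u]+o(s^2).
\]
By eq.~\eqref{eq:minS}, this means that $\av{p^2}\le\av{p^2}_{\bar\Omega}$. The Cauchy--Schwarz inequality applied to $\int(q-\av q)\rho'\dd q=-1$ gives $\int\rho'^2/\rho\ge1/(\av{q^2}-\av q^2)$. These two bounds, with eq.~\eqref{eq:xiOmega}, prove the second inequality of eq.~\eqref{eq:main1}.

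\subsection{Zero temperature}
\label{app:sat}

Put $\tilde V=V-\Omega_0^2q^2/2$. Jensen's inequality gives the two Gibbs--Bogoliubov bounds
\[
Z/Z_{\Omega_0}\ge e^{-\beta\av{\tilde V}_{\Omega_0}},\qquad Z_{\Omega_0}/Z\ge e^{\beta\av{\tilde V}} .
\]
Their product shows that $\av{\tilde V}\le\av{\tilde V}_{\Omega_0}$. By eq.~\eqref{eq:cond},
\[
\bar\Omega^2\le c_1+c_2\av{\tilde V}_{\Omega_0}.
\]
The last average is that of a polynomially bounded function in a centred Gaussian law. By eq.~\eqref{eq:sums}, its variance is at most that of the uncoupled oscillator at temperature $T_0$. This provides $\Omega_*$. Eq.~\eqref{eq:sat} then follows from eq.~\eqref{eq:main1} and the monotonicity of $\xi_\Omega$ and $\av{p^2}_\Omega$.

We recall why $\xi_\Omega$ is finite at $T=0$~\cite{rfh}. The weights of the normal modes form a probability measure $\lambda$, with
\[
\frac1{\nu^2+\Omega^2+\gamma(\nu)}=\int\frac{\mathrm d\lambda(u)}{\nu^2+u^2},\qquad
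4\av{p^2}_\Omega\av{q^2}_\Omega=\int u\dd\lambda\,\int\frac{\mathrm d\lambda}{u}.
\]
The product exceeds $1$ unless $\lambda$ is a point mass, which would force $\gamma=0$.

For the ohmic environment, $\gamma(\nu)=(2\eta\nu/\pi)\arctan(\Omega_c/\nu)\le\eta\nu$ for $\nu>0$. At $T=0$ we therefore have
\begin{align}
\av{q^2}_\Omega&\ge\frac1\pi\int_0^\infty\frac{\mathrm d\nu}{\nu^2+\eta\nu+\Omega^2},\label{eq:q2low}\\
\av{p^2}_\Omega&=\frac1\pi\int_\Omega^\infty\frac{\gamma(\nu)}{\nu^2}\dd\nu+O(1)=\frac\eta\pi\ln\frac{\Omega_c}{\Omega}+O(1).
\end{align}
In the second line we used that the exact integrand is at most $1$, and that for $\nu>\Omega$ it differs from $\gamma/\nu^2$ by $O(\nu^{-2})$, uniformly in $\Omega_c$. Inserting these estimates at $\Omega=\Omega_*$ in eq.~\eqref{eq:sat} gives eq.~\eqref{eq:log}.

\section{Contrast at large distance}
\label{app:B}

\subsection{Soft guide}
\label{app:soft}

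Let $R(x,y)=\sigma(x,y)/\sigma(0,0)$. Since $V$ is even, $C(x,-x)=R(x,-x)/R(x,x)$. We first show that, for any path $u$ from $x$ to $y$,
\begin{equation}
\label{eq:sandwich}
\tfrac12\av{p^2}_0(x-y)^2\le-\ln R(x,y)\le S[u].
\end{equation}

For the left inequality we write $q=u_0+\chi$, where $u_0$ minimises $S_0$. Under the weight $e^{-S_0}$, $\chi$ is a centred Gaussian process and
\[
R(x,y)=e^{-S_0[u_0]}\;\frac{\E\,e^{-\int V(u_0+\chi)}}{\E\,e^{-\int V(\chi)}} .
\]
Replace the integrals by Riemann sums. As $V$ increases with $|q|$, the function $\prod_ie^{-\Delta V(q_i)}$ is a positive superposition of indicator functions of centred boxes. Anderson's inequality~\cite{anderson} states that the measure of a symmetric convex set under a centred Gaussian law does not increase when the set is translated. The fraction is thus at most $1$, and eq.~\eqref{eq:minS} gives the claim.

For the right inequality, $R(x,y)$ is the average of $e^{S[q]-S[q+u]}$ over the paths from $0$ to $0$ with weight $e^{-S}$. This weight is even in $q$. Jensen's inequality then gives the result, because concavity and $f(0)=0$ imply
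\[
\tfrac12\left[V(q+u)+V(q-u)\right]\le f(q^2+u^2)\le V(q)+V(u).
\]

We now choose the path. Fix $\Omega>0$ and $0<\theta<1$. Let $u_\pm$ minimise $S_\Omega$ among the paths from $1$ to $\pm1$. Their actions are $s_+=1/(2\av{q^2}_\Omega)$ and $s_-=2\av{p^2}_\Omega$. Let $h$ be the odd continuous function which vanishes on $[0,\theta]$, is linear on $[\theta,1]$ and equals $1$ beyond. We take $u=x\,h(u_\pm)$.

The slope of $h$ is at most $1/(1-\theta)$ and $K\ge0$, so $S_0[u]\le x^2s_\pm/(1-\theta)^2$. Furthermore $V(u)\le V(x)$, and $u$ vanishes outside the set where $|u_\pm|>\theta$, whose length is at most $2s_\pm/(\Omega\theta)^2$. Therefore $S[u]\le s_\pm B(x)$, and eq.~\eqref{eq:sandwich} gives
\begin{equation}
2\av{p^2}_0\,x^2-s_+B(x)\le-\ln C(x,-x)\le s_-B(x),\qquad B(x)=\frac{x^2}{(1-\theta)^2}+\frac{2V(x)}{\Omega^2\theta^2}.
\end{equation}
These bounds have limits as $T\to0$. We divide by $x^2$ and let successively $x\to\infty$, $\theta\to0$ and $\Omega\to0$. Then $s_-\to2\av{p^2}_0$, and $s_+\to0$ if $\av{q^2}_\Omega\to\infty$. This proves eq.~\eqref{eq:soft}. The divergence of $\av{q^2}_\Omega$ follows from the term $n=0$ of eq.~\eqref{eq:sums} if $T>0$, and from eq.~\eqref{eq:q2low} for the ohmic environment at $T=0$.

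\subsection{Steep guide: the auxiliary isolated particle}
\label{app:iso}

Expanding the square in $S_0$ gives, up to a constant,
\begin{equation}
\label{eq:SU}
S[q]=\int_0^\beta\left[\tfrac12\dot q^2+U(q)\right]\mathrm d\tau-\frac12\iint K(\tau-\tau')\,q(\tau)q(\tau')\dd\tau\dd\tau',
\end{equation}
with $U=V+\kappa q^2/2-E_0$. We choose $E_0$ so that the ground state $\psi>0$ of $p^2/2+U$ has zero energy. Let $G_t(x,z)$ be the kernel of $e^{-t(p^2/2+U)}$.

By eq.~\eqref{eq:steep}, $v(q)=q^{\alpha/2+o(1)}$ and $v'=o(v^2)$. It follows that $2U\sim v^2$, that $\int^\infty\mathrm dq/v<\infty$, and that $|A(x)|\le c|x|$. We need two further facts.

\subsubsection{Decay of the ground state}

The function $b=-\psi'/\psi$ satisfies
\begin{equation}
\label{eq:b}
b(q)\sim\pm v(|q|),\qquad q\to\pm\infty .
\end{equation}
To see this for $q>0$, note that $b'=b^2-2U$. If $b\ge(1+\epsilon)v$ at some large $q$, this inequality persists, because $v'=o(v^2)$. Then $b'\ge cb^2$ and $b$ diverges at a finite point, which contradicts $\psi>0$. If $b\le(1-\epsilon)v$ at some large $q$, then $b'\le-cv^2$ until $b$ is negative. From there on $\psi$ is increasing and convex, so it is not normalisable. The case $q<0$ is identical. In particular, $\psi$ decays faster than any Gaussian.

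\subsubsection{Bridges}

We use the theorem of Davies and Simon on intrinsic ultracontractivity~\cite{ds}. Suppose that $U$ lies between positive multiples of $|q|^{a_1}$ and $|q|^{a_2}$ at infinity, with $1+a_2/2<a_1\le a_2$. Then for each $t>0$ there is a constant $c_t$ such that
\begin{equation}
\label{eq:IU}
c_t^{-1}\psi(x)\psi(z)\le G_t(x,z)\le c_t\,\psi(x)\psi(z)\qquad\text{for all }x,z .
\end{equation}
It applies here with $a_1$ and $a_2$ close to $\alpha>2$.

The diffusion
\begin{equation}
\label{eq:diff}
\mathrm dX=-b(X)\dd t+\mathrm dB,\qquad X(0)=x,
\end{equation}
where $B$ is a Brownian motion, has the transition density $p_t(x,z)=G_t(x,z)\psi(z)/\psi(x)$. Its bridges are the paths with fixed ends weighted by the first term of eq.~\eqref{eq:SU}. Consider a bridge from $x$ to $z$ of duration $2\delta$. The law of its first half has the density $p_\delta(X(\delta),z)/p_{2\delta}(x,z)$ with respect to the diffusion. By eq.~\eqref{eq:IU}, this density is bounded uniformly in $x$ and $z$. By symmetry the same is true of the second half, read backwards from $z$.

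\subsection{Area swept by a path}

Let $0<\epsilon<1/2$, $\delta\le1$ and $B^*=\max_{t\le\delta}|B(t)|$. We show that every solution of eq.~\eqref{eq:diff} satisfies
\begin{equation}
\label{eq:area}
\Big|\int_0^\delta X\dd t-A(x)\Big|\le\epsilon|A(x)|+L B^*+c,\qquad
\int_0^\delta|X|\dd t\le2|A(x)|+LB^*+c .
\end{equation}
Here $c$ depends on $\epsilon$ and $\delta$, whereas $L$ depends on $\epsilon$ but \emph{not} on $\delta$. Neither depends on $x$.

Put $u=X-B$, so that $\dot u=-b(X)$, and let $u_*=r(1+B^*)$. When $|u|\ge u_*$, the ratio $X/u$ is within $1/r$ of $1$. By eqs.~\eqref{eq:steep} and~\eqref{eq:b} we can choose $r=r(\epsilon)$ so large that, in this region:
\begin{itemize}
\item $X$ and $b(X)$ have the sign of $u$;
\item $|b(X)|\ge v(|u|)/2$;
\item $X/b(X)$ equals $A'(u)$ up to a relative error of at most $\epsilon$.
\end{itemize}
Let $t_1$ be the first time at which $|u|\le u_*$, or $t_1=\delta$ if there is none. Before $t_1$, $|u|$ decreases, $X$ has a constant sign and $X\dd t=-[X/b(X)]\dd u$. Hence
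\[
\int_0^{t_1}X\dd t=(1+\epsilon')\left[A(x)-A(u(t_1))\right],\qquad|\epsilon'|\le\epsilon .
\]
After $t_1$, $|u|$ cannot exceed $u_*$, so $\int_{t_1}^\delta|X|\dd t\le u_*+B^*$.

It remains to bound $A(u(t_1))$. If $|u(t_1)|\le u_*$, its modulus is at most a fixed multiple of $u_*$. Otherwise $t_1=\delta\le2\int_{|u(t_1)|}^\infty\mathrm dq/v$, which bounds $|u(t_1)|$ by a constant depending on $\delta$. This proves eq.~\eqref{eq:area}.

\subsection{Proof of eq.~(\ref{eq:main2})}
\label{app:end}

From now on all constants are independent of $x$, $y$ and $T\le T_0$. We write
\[
K_0=K(0)=\av{F^2},\qquad \mathcal A=A(x)^2+A(y)^2,\qquad I_0=\tfrac12K_0[A(x)+A(y)]^2 .
\]
The quantity $K_0$ is bounded for $T\le T_0$. For $0\le t\le\beta$,
\[
K_0-K(t)=\frac12\int\mu\,\omega^3\,\frac{(1-e^{-\omega t})(1-e^{-\omega(\beta-t)})}{1-e^{-\omega\beta}}\dd\omega\le\frac12\int\mu\,\omega^3(1-e^{-\omega t})\dd\omega .
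\]
We may thus take $\delta\le\min(1,1/8T_0)$ so small that $K_0-K(t)\le\epsilon$ for $t\le4\delta$.

\subsubsection{Separation of the ends}

We divide the time interval into the \emph{edge} $[0,2\delta]\cup[\beta-2\delta,\beta]$, which is an arc of length $4\delta$ on the circle, and the remaining \emph{bulk}. We fix the path in the bulk and call its ends $z_1$ and $z_2$. With the weight given by the first term of eq.~\eqref{eq:SU}, the edge consists of two independent bridges, from $x$ to $z_1$ and from $z_2$ to $y$. In this subsection $\E$ denotes the average over them.

Let $I$ be the part of $\frac12\iint Kqq$ in which at least one time belongs to the edge. Define
\[
M=\int_{\text{edge}}q\dd\tau,\qquad\bar M=\int_{\text{edge}}|q|\dd\tau,\qquad
Y=\int_{\text{bulk}}K(d(\tau))\,|q(\tau)|\dd\tau,
\]
where $d(\tau)$ is the distance to the edge, so that $\int_{\text{bulk}}K(d(\tau))\dd\tau\le\kappa$. Since $K$ decreases with the distance,
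\begin{equation}
\label{eq:I1}
\left|I-\tfrac12K_0M^2\right|\le\epsilon\bar M^2+\bar MY\le2\epsilon\bar M^2+\frac{Y^2}{4\epsilon}.
\end{equation}

We cut the two bridges into four halves, read from $x$, $z_1$, $y$ and $z_2$. On each half we define $B$ by eq.~\eqref{eq:diff}, and we let $B^*$ be the largest of the four maxima. Eq.~\eqref{eq:area} and $|A(z_i)|\le c|z_i|$ give
\[
|M-A(x)-A(y)|\le\epsilon\,(|A(x)|+|A(y)|)+e,\qquad\bar M\le2\,(|A(x)|+|A(y)|)+e,
\]
where $e=L'(B^*+|z_1|+|z_2|)+c$ and $L'$ is independent of $\delta$. We insert this in eq.~\eqref{eq:I1} and bound the cross terms by $|A|e\le\epsilon A^2+e^2/4\epsilon$. With $\Theta=z_1^2+z_2^2+Y^2$, the result is
\begin{equation}
\label{eq:I2}
|I-I_0|\le c_0\,\epsilon\mathcal A+L''\left(B^{*2}+\Theta\right)+c .
\end{equation}
The constant $c_0$ depends neither on $\epsilon$ nor on $\delta$, and $L''$ does not depend on $\delta$.

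We now fix $\delta$, requiring in addition that $\delta<1/4L''$. For a Brownian motion on $[0,\delta]$, the variable $\exp(L''\max|B|^2)$ then has a finite mean. Each half-bridge has a bounded density with respect to the diffusion, so $\E\exp(L''B^{*2})\le c$, uniformly in $x$, $y$, $z_1$ and $z_2$. By Jensen's inequality, $|\ln\E e^I-I_0|\le\ln\E e^{|I-I_0|}$. Define the weight of the edge by
\[
\Gamma(x,y)=\frac{G_{2\delta}(x,z_1)\,G_{2\delta}(z_2,y)}{\psi(z_1)\psi(z_2)}\;\E\,e^I .
\]
Eqs.~\eqref{eq:IU} and~\eqref{eq:I2} then yield
\begin{equation}
\label{eq:Gamma}
\left|\ln\frac{\Gamma(x,y)}{\psi(x)\psi(y)}-I_0\right|\le c_0\,\epsilon\mathcal A+c\,(1+\Theta).
\end{equation}
Since $\psi$ decays faster than any Gaussian and $|A(x)|\le c|x|$, this implies
\begin{equation}
\label{eq:trGamma}
\Big|\ln\int\Gamma(x',x')\dd x'\Big|\le c\,(1+\Theta).
\end{equation}

\subsubsection{Average over the bulk}

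The quantity $Z\sigma(x,y)$ is the integral of $\Gamma(x,y)$ over the bulk paths, with a weight that does not depend on $x$ and $y$. In the cyclic average, this weight is multiplied by $Z^{-1}\int\Gamma(x',x')\dd x'$. We thus have the exact identity
\[
\sigma(x,y)=\left\langle\frac{\Gamma(x,y)}{\int\Gamma(x',x')\dd x'}\right\rangle .
\]
By eqs.~\eqref{eq:Gamma} and~\eqref{eq:trGamma}, and because $\av{e^{-c\Theta}}\ge1/\av{e^{c\Theta}}$,
\begin{equation}
\label{eq:sigmabound}
\left|\ln\frac{\sigma(x,y)}{\psi(x)\psi(y)}-I_0\right|\le c_0\,\epsilon\mathcal A+c_*+\ln\av{e^{c_*\Theta}}
\end{equation}
for some constant $c_*$. The last term must now be bounded uniformly in $T$.

Let $\Phi(\lambda)=\int\rho(q)e^{\lambda q^2}\dd q$. At fixed $T>0$ it is finite for every $\lambda$. Indeed the term of $S_0$ that contains $K$ is non-negative, and $V\ge\Omega^2q^2/2-c_\Omega$ for every $\Omega$. So $\rho$ is bounded by a multiple of the thermal density of an isolated oscillator of arbitrarily high frequency.

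By the Cauchy--Schwarz inequality, $Y^2\le\kappa\int_{\text{bulk}}K(d(\tau))\,q(\tau)^2\dd\tau$. Hence $\Theta$ is at most $2+\kappa^2$ times a weighted mean of the $q(\tau)^2$, with fixed weights. Each $q(\tau)$ has the density $\rho$, so convexity gives
\[
\av{e^{c_*\Theta}}\le\Phi(\lambda_*),\qquad\lambda_*=c_*(2+\kappa^2).
\]
Eq.~\eqref{eq:sigmabound} at $x=y$ now shows that $\rho(x)\le c\,\Phi(\lambda_*)\,\psi(x)^2e^{cx^2}$. Multiplying by $e^{2\lambda_*x^2}$ and integrating, we obtain
\[
\Phi(\lambda_*)^2\le\Phi(2\lambda_*)\le c\,\Phi(\lambda_*).
\]
As $\Phi(\lambda_*)$ is finite, it is at most $c$. Therefore
\begin{equation}
\label{eq:final}
\left|\ln\frac{\sigma(x,y)}{\psi(x)\psi(y)}-\frac{K_0}2[A(x)+A(y)]^2\right|\le c_0\,\epsilon\mathcal A+c .
\end{equation}
We apply this to the three kernels in eq.~\eqref{eq:C}. The factors $\psi$ cancel, and
\[
\tfrac12[A(x)+A(y)]^2-A(x)^2-A(y)^2=-\tfrac12[A(x)-A(y)]^2 .
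\]
Renaming $2c_0\epsilon$ as $\epsilon$ gives eq.~\eqref{eq:main2}.

\subsection{The limiting contrast is less than one}
\label{app:strict}

Let $V$ be steep and regular. Then $V''(q)\le c+f(q)+f(-q)$, where $f(q)=c\max(q,0)^l$ for some $l\ge1$.

Because $w_{ij}\ge0$, increasing functions of the $q_i$ have non-negative covariances under the weight $e^{-S_n}$. This is the FKG inequality~\cite{fkg}. Consequently
\[
\partial_x\av{f(q_i)}_{xy}=\sum_jw_{0j}\Cov_{xy}(f(q_i),q_j)\ge0,
\]
and likewise for $y$. For $|x|,|y|\le1$ and $z\ge1$ we thus have $\av{f(q_i)}_{xy}\le\av{f(q_i)}_{zz}$. Integrating over $z\ge1$ with the weight $\rho_n$ gives
\[
\av{f(q_i)}_{xy}\le\frac{\int\rho_nf\dd q}{\int_1^\infty\rho_n\dd q}.
\]
By eq.~\eqref{eq:final}, the limit of the right side as $n\to\infty$ is bounded uniformly in $T\le T_0$. The same argument applies to $f(-q)$.

Eq.~\eqref{eq:local} now gives $\Lambda\ge\xi_\Omega^{-2}$ on the square $|x|,|y|\le1$, for a frequency $\Omega$ independent of $T$. Since $\Lambda\ge0$ everywhere, $C(x,-x)\le\exp(-1/2\xi_\Omega^2)$ for all $x\ge1$. The length $\xi_\Omega$ is finite at $T=0$, so $C_\infty<1$.

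\begin{thebibliography}{99}

\bibitem{mohanty} P.~Mohanty, E.~M.~Q.~Jariwala and R.~A.~Webb, Phys. Rev. Lett. \textbf{78}, 3366 (1997).

\bibitem{cl} A.~O.~Caldeira and A.~J.~Leggett, Ann. Phys. (N.Y.) \textbf{149}, 374 (1983).

\bibitem{gsi} H.~Grabert, P.~Schramm and G.-L.~Ingold, Phys. Rep. \textbf{168}, 115 (1988).

\bibitem{weiss} U.~Weiss, \emph{Quantum Dissipative Systems}, 4th ed. (World Scientific, 2012).

\bibitem{nagaev} K.~E.~Nagaev and M.~B\"uttiker, Europhys. Lett. \textbf{58}, 475 (2002); A.~N.~Jordan and M.~B\"uttiker, Phys. Rev. Lett. \textbf{92}, 247901 (2004).

\bibitem{rfh} A.~Ratchov, F.~Faure and F.~W.~J.~Hekking, \emph{Loss of quantum coherence in a system coupled to a zero-temperature environment}, arXiv:quant-ph/0402176.

\bibitem{review} A.~S.~Trushechkin, M.~Merkli, J.~D.~Cresser and J.~Anders, AVS Quantum Sci. \textbf{4}, 012301 (2022).

\bibitem{apg} J.~Ankerhold, P.~Pechukas and H.~Grabert, Phys. Rev. Lett. \textbf{87}, 086802 (2001).

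\bibitem{cresser} J.~D.~Cresser and J.~Anders, Phys. Rev. Lett. \textbf{127}, 250601 (2021).

\bibitem{maier} S.~A.~Maier and J.~Ankerhold, Phys. Rev. E \textbf{81}, 021107 (2010).

\bibitem{kumar} P.~Kumar, \emph{Local harmonic approximation to quantum mean force Gibbs state}, arXiv:2401.11595.

\bibitem{kondaurov} D.~Kondaurov and E.~Polyakov, \emph{Quantum Brownian motion as a classical stochastic process in phase space}, arXiv:2512.08641.

\bibitem{betz} V.~Betz, F.~Hiroshima, J.~L\H{o}rinczi, R.~A.~Minlos and H.~Spohn, \emph{Ground state properties of the Nelson Hamiltonian: a Gibbs measure-based approach}, arXiv:math-ph/0106015.

\bibitem{hiroshima} F.~Hiroshima and O.~Matte, \emph{Two-sided bounds on the point-wise spatial decay of ground states in the renormalized Nelson model with confining potentials}, arXiv:2501.10704.

\bibitem{hs} B.~Helffer and J.~Sj\"ostrand, J. Stat. Phys. \textbf{74}, 349 (1994).

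\bibitem{dgi} J.-D.~Deuschel, G.~Giacomin and D.~Ioffe, Probab. Theory Relat. Fields \textbf{117}, 49 (2000).

\bibitem{bl} H.~J.~Brascamp and E.~H.~Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).

\bibitem{anderson} T.~W.~Anderson, Proc. Amer. Math. Soc. \textbf{6}, 170 (1955).

\bibitem{ds} E.~B.~Davies and B.~Simon, J. Funct. Anal. \textbf{59}, 335 (1984); see also E.~B.~Davies, \emph{Heat Kernels and Spectral Theory} (Cambridge University Press, 1989), chapter~4.

\bibitem{fkg} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971); for continuous variables, C.~J.~Preston, Commun. Math. Phys. \textbf{36}, 233 (1974).

\end{thebibliography}

\end{document}
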